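\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\textit{#1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{An Optimal Colored Choice Dictionary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $c$-color choice dictionary maintains a coloring of $\{1,\ldots,n\}$ with $c$
colors under operations that read a color, change a color and return some element
of a given color. For the uncolored version, $n+1$ bits are known to be necessary
and sufficient for constant-time operations and initialization on a word RAM. If
$c$ is not a power of~2, the best previous structures need $n\log_2c+n^\epsilon$
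bits for worst-case constant time and $n\log_2c+O((\log n)^2)$ bits for amortized
constant time. We show that for every fixed $c$, worst-case constant time is
possible with exactly $\floor{n\log_2c}+1$ bits, which is optimal. Like the best
known representation of a plain array over $c$ symbols, the structure consults a
read-only table of $O((\log n)^2)$ bits. The table can instead be built during
the first operations and counted as part of the space. With word length
$w=O(\sqrt n)$, the construction extends to $w^{1/2-\epsilon}$ colors at a cost of
at most one more bit, with a table of $O(w^2)$ bits. We also prove that no
comparable result holds if the number of colors is superpolynomial in $w$ and at
most~$n$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The choice dictionary of Hagerup and Kammer~\cite{HagK16}, which has precursors
in~\cite{BriT93,ElmHK15} and an independent counterpart in~\cite{BanCR16}, is a
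bit vector that can point to one of its 1s. Space-efficient graph algorithms often
need a version with several colors; breadth-first search, for instance, uses
three~\cite{HagK16,Hag18b}. Throughout, $\log$ means $\log_2$ and $[a]$ denotes
$\{0,\ldots,a-1\}$.

\begin{definition}
A \emph{$c$-color choice dictionary} with \emph{universe size} $n$ assigns a color
in $[c]$, initially~0, to each element of $U=\{1,\ldots,n\}$. For $j\in[c]$ and
$\ell\in U$ it offers these operations:
\begin{tabbing}
\quad\=\hskip 2.8cm\=\kill
\>$\op{color}(\ell)$:\>Returns the color of $\ell$.\\
\>$\op{setcolor}(j,\ell)$:\>Gives $\ell$ the color $j$.\\
\>$\op{choice}(j)$:\>Returns some element of color $j$, or 0 if there is none.
\end{tabbing}
\end{definition}

The uncolored choice dictionary is the case $c=2$ without $\op{choice}(0)$. We
adopt the terminology of~\cite{Hag17}. A dictionary is \emph{atomic} if its
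initialization and all of its operations take constant time in the worst case,
whatever the memory contained beforehand. It is \emph{externally sized} if $n$ and
$c$ are supplied from outside, and \emph{self-contained} if it needs no outside
information. Space is measured between operations, and a running operation may use
$O(w)$ further bits.

We work with the deterministic word RAM of~\cite{Hag17}. It has words of
$w\ge\log n$ bits and unit-time addition, subtraction, multiplication, division,
shifts and bitwise Boolean operations. These operations, as well as finding the
most significant 1 of an integer~\cite{FreW93}, take constant time on integers of
$O(w)$ bits.

Hagerup~\cite{Hag17} gave an externally sized atomic uncolored choice dictionary
of $n+1$ bits and named the extension to colors as one of the things that it
lacks. For constant $c$ that is a power of~2, the bound $n\log c+1$ was later
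attained by Hagerup~\cite{Hag18}; see also Kammer and Sajenko~\cite{KamS18}. For
other constant $c$, the best previous atomic dictionary occupies
$n\log c+n^\epsilon$ bits, for any fixed $\epsilon>0$~\cite{Hag18}. The space can
be lowered to $n\log c+O((\log n)^2)$ bits if operations may take $O(\log\log n)$
time~\cite{Hag18} or amortized constant time~\cite{Hag19}. The latter result
allows $c$ to be as large as $(\log n)^{1/2}$, up to a power of $\log\log n$. The
term $O((\log n)^2)$ is present even without \op{choice} and fast initialization:
The array of Dodis, P\u{a}tra\c{s}cu and Thorup~\cite{DodPT10} over $c$ symbols
needs that many bits of precomputed constants besides its $\ceil{n\log c}$ bits of
data.

We show that, given constants of the same size, $\floor{n\log c}+1$ bits suffice
for an atomic dictionary for every fixed $c\ge2$. This cannot be improved. If $c$
is not a power of~2, the bound equals $\ceil{n\log c}$, the number of bits needed
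to tell $c^n$ colorings apart. If $c$ is a power of~2 and $w=o(n)$, the argument
of~\cite{HagK17,KatG17} applies: With only $n\log c$ bits each coloring would have
a single representation, so the initialization would have to write all of them.

Our construction builds on the array of~\cite{DodPT10}, on the in-place chain
technique of Katoh and Goto~\cite{KatG17}, and on the observation
of~\cite{HagK16} that the absence of a color frees space for navigation. The main
new ingredient is an invertible local recoding of the colors under which a
designated word becomes zero whenever a color becomes rare in a region. This
happens early enough for the remaining occurrences of the color to pay for
building an index of the region, one step per update. The index takes the place of
the zero word. Informally, our result says that an array over $c$ symbols can
clear itself and locate any symbol at a cost of a vanishing fraction of a bit.

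\begin{theorem}
\label{thm:main}
Fix $\epsilon>0$ and $\kappa\ge1$. For $n,c\ge2$ let
$W=\ceil{\max\{\log n,c^{2+\epsilon}\}}$, and suppose that
$W=O(\min\{w,\sqrt n\})$. There is an externally sized atomic $c$-color choice
dictionary with universe size $n$ that occupies at most
\[
\ceil{\,n\log c+n^{-\kappa}\,}
\]
bits. It needs access to a read-only table of $O(W^2)$ bits that depends only on
$n$ and $c$ and can be computed in $W^{O(1)}$ time. The space bound equals
$\floor{n\log c}+1$ if $c$ is a power of~2, and also if $c$ is fixed and $\kappa$
is large enough in terms of~$c$.
\end{theorem}

\begin{corollary}
\label{cor:self}
For fixed $\epsilon>0$ and $c=O((\log n)^{1/2-\epsilon})$, there is a
self-contained atomic $c$-color choice dictionary that uses no external table and
occupies $n\log c+O((\log n)^2)$ bits.
\end{corollary}

One would like Theorem~\ref{thm:main} to hold for every number of colors. It does
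not, even with unlimited tables and free computation.

\begin{theorem}
\label{thm:lower}
Suppose that $w\ge2$ and that every call of \op{color}, \op{setcolor} and
\op{choice} in a $c$-color choice dictionary with universe size $n$ accesses at
most $t\ge1$ words of the dictionary. If $w^{32t}\le c\le n$, the dictionary
occupies at least $n\log c+c/(4w)$ bits.
\end{theorem}

For $w=\Theta(\log n)$, e.g., the largest $c\le n$ for which constant time is
compatible with $n\log c+O(1)$ bits is therefore $(\log n)^{\Theta(1)}$. We do not
determine the exponent.

\section{A Reduction to Arrays}
\label{sec:reduction}

We may take $\epsilon$ to be rational, and we assume from now on that $n$, and
hence $W$, exceeds a suitable constant. Otherwise $c$ is bounded as well, and the
coloring can be kept as one integer of $\ceil{n\log c}$ bits.

The dictionary is stored in an array whose entries have slightly more possible
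values than are needed for $q$ colors. The first lemma below shows that the surplus
values cost almost nothing. It is proved in Subsection~\ref{subsec:array}.

\begin{lemma}
\label{lem:array}
Let $N\ge4$, $C$ and $C_0$ be integers with $(N+1)^{30}\le C=2^{O(w)}$ and
$1\le C_0\le C$. An array of $N$ entries in $[C]$ and one entry in $[C_0]$, all
initially zero, can be maintained in
\[
\ceil{\,N\log C+\log C_0+O(N^2C^{-1/6})\,}
\]
bits with constant time for initialization, reading and writing, given a table of
$O(\log N\log C)$ bits that is computable in $(\log C)^{O(1)}$ time. As long as at
most $N/2$ writes have occurred, the first $\Omega(N\log C)$ bits of the memory
are unused.
\end{lemma}

The second lemma shows that the surplus values suffice to support \op{choice}. Its
proof takes up Sections \ref{sec:word} and~\ref{sec:main}.

\begin{lemma}
\label{lem:main}
Under the assumptions of Theorem~\ref{thm:main}, for every fixed $K\ge1$ there is
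an even integer $q$ with $KW\le q\log c=O(W)$ for which the following holds. A
$c$-color choice dictionary can be kept in an initially zero array of
$N=\floor{n/q}$ entries in $[C]$, where $C=c^q+2^{3W}c^{q/2}$, and one entry in
$[c^{\,n\bmod q}]$. Given a table as in Theorem~\ref{thm:main}, the initialization
and every operation take constant time, counting each array access as one step.
\end{lemma}

To obtain Theorem~\ref{thm:main}, combine the lemmas with $K=6\kappa+30$. Since
$2^W\ge n$, we have $C\ge n^K\ge(N+1)^{30}$ and
\[
\log C\le q\log c+2\cdot2^{3W}c^{-q/2}\le q\log c+2n^{3-K/2}.
\]
The expression inside the ceiling in Lemma~\ref{lem:array} is thus at most
\[
n\log c+2n^{4-K/2}+O(n^{2-K/6})\le n\log c+n^{-\kappa}.
\]
The last sentence of the theorem is clear if $c$ is a power of~2. For any other
fixed $c$, the Baker--Feldman theorem on linear forms in
logarithms~\cite[Theorem~3.1]{Bak75} gives a constant $\kappa$ such that
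$|n\log c-M|\ge n^{-\kappa}$ for all integers $n\ge2$ and $M$. (For an earlier use
of such bounds in storing ternary arrays, see~\cite{Vio12}.) With this $\kappa$,
the space is $\ceil{n\log c}=\floor{n\log c}+1$ bits.

\section{Computing Within a Word}
\label{sec:word}

Call a function \emph{easy} if it can be evaluated in constant time with the help
of a constant number of precomputed integers of $O(W)$ bits each. All such
integers below are computable in $W^{O(1)}$ time and are included in the table.
We show that radix conversion and constant-depth threshold circuits are easy as
long as they are polynomially smaller than~$W$. The first lemma is a $k$-ary
version of the binary divide-and-conquer conversion in~\cite{Hag18}.

\begin{lemma}
\label{lem:radix}
Let $d$ be a constant, $k\ge2$, $m=k^d$ and $F=4k\ceil{\log c}$, and suppose that
$mF=O(W)$. Converting a string $(x_0,\ldots,x_{m-1})\in[c]^m$ between its
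\emph{packed form} $\sum_ix_ic^i$ and its \emph{loose form} $\sum_ix_i2^{iF}$ is
easy in both directions.
\end{lemma}

\begin{proof}
For $s=1,k,\ldots,k^d$, consider the form in which the base-$c^s$ digits of the
packed form occupy consecutive fields of $sF$ bits. It suffices to convert between
the forms for $s\ge k$ and for $s'=s/k$. Put $b=s\ceil{\log c}$. Each field holds
some $x<c^s\le2^b$ and consists of $k$ subfields of $s'F=4b$ bits.

To split all fields, multiply by $\sum_{t\in[k]}A_t2^{4bt}$, where
$A_t=\ceil{2^{2b}/c^{ts'}}$. Subfield $t$ of a field that held $x$ now holds
$xA_t<2^{3b}$. Because
\[
0\le xA_t/2^{2b}-x/c^{ts'}<2^{-b}\le c^{-ts'},
\]
a shift and a mask leave $Q_t=\floor{x/c^{ts'}}$ in that subfield. The desired
digit is $Q_t-c^{s'}Q_{t+1}$, where $Q_k=0$. One more shift, mask, multiplication
and subtraction produce it in all subfields at once.

To merge subfields, multiply by $\sum_{t\in[k]}c^{ts'}2^{4b(k-1-t)}$. Every
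subfield of the product receives a sum smaller than $c^s$, so nothing overflows,
and the last subfield of each field receives the desired base-$c^s$ digit. Finish
with a shift and a mask.
\end{proof}

\begin{lemma}
\label{lem:route}
Let $L=O(W^{1-\gamma})$ for a fixed $\gamma>0$, and let $\pi$ be a fixed injection
from a subset of $[L]$ to $[L]$. It is easy to move each bit $i$ in the domain of
$\pi$ to position $\pi(i)$ and clear all other positions.
\end{lemma}

\begin{proof}
Choose a constant integer $e$ such that $a=\ceil{L^{1/e}}$ satisfies
$a^{e+1}=O(W)$, and put $L'=a^e$. After masking the input we may extend $\pi$ to a
permutation of $[L']$, which we identify with $[a]^e$. As in the networks of
Bene\v{s}~\cite{Ben64}, $\pi$ is a product of $2e-1$ permutations, each of which
changes only one coordinate. Indeed, consider the $a$-regular bipartite multigraph
in which each bit joins its source line along the first axis to its target line,
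and color its edges properly with $a$ colors. Move each bit along its line to the
slice given by its color, permute all slices recursively, and move along the
first axis again.

In each of these permutations, every bit moves by $ta^i$ positions, where $i$ is
fixed and $|t|<a$. Multiply by $\sum_{|t|<a}2^{3L'(t+a)+L'+ta^i}$. This puts, for
each $t$, a shifted copy of the input in its own zone of $3L'$ bits. With a mask,
keep in copy $t$ only the bits that are to move by $ta^i$. Reduction modulo
$2^{3L'}-1$ adds up the zones without carries, and a right shift by $L'$ completes
the step. All integers involved have $O(aL')=O(W)$ bits.
\end{proof}

A \emph{threshold circuit} consists of gates that test whether at least a
prescribed number of their incoming wires carry a~1. Wires may be negated. In
particular, \textsc{and} and \textsc{or} gates of unbounded fan-in are available.

\begin{lemma}
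\label{lem:circuit}
Let $L=O(W^{1-\gamma})$ for a fixed $\gamma>0$. Every threshold circuit of
constant depth with at most $L$ wires, whose inputs and outputs are at fixed bit
positions in $[L]$, computes an easy function.
\end{lemma}

\begin{proof}
At the cost of a constant factor in $L$, we may assume that the circuit is
layered, so it suffices to evaluate one layer. We use $O(L)$ fields of
$F'=\ceil{\log(L+1)}+2$ bits. Lemma~\ref{lem:route} applies to them with
$\gamma/2$ in place of $\gamma$. All prefix sums of a sequence of fields that hold
0 or 1 are obtained with one multiplication by $\sum_i2^{iF'}$ and a mask.

Number the wires by source, so that those leaving a particular source form an
interval $\{i,\ldots,i'-1\}$. Route the value of each source that has outgoing
wires to field $i$ of one integer and to field $i'$ of another. The difference of
the prefix sums of the two integers has the value of each wire in that wire's
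field. Apply the negations with an exclusive or, route the wires so that they are
ordered by target gate, and form prefix sums again. Route to the field of each
gate the prefix sum at its own last wire and, in a second integer, the prefix sum
at the last wire of the preceding gate. Their difference is the number of 1s
entering the gate. After adding $2^{F'-1}$ minus the threshold, the top bit of the
field is the output of the gate.
\end{proof}

\section{The Main Construction}
\label{sec:main}

This section proves Lemma~\ref{lem:main}.

\subsection{Pieces, Units, Groups and Blocks}

Fix an integer $d$ with $(d+3)\epsilon/(2+\epsilon)\ge9$. Let $k$ be the largest
power of~2 with $k^{d+3}\le W$, and put $m=k^d$. Then $W=\Theta(k^{d+3})$ and
\[
c^2\le W^{2/(2+\epsilon)}=O(k^{d-6}).
\]
The loose form of $m$ digits has $O(k^{d+2})$ bits. Hence Lemma~\ref{lem:radix}
applies, and so does Lemma~\ref{lem:circuit} for circuits with $O(k^{d+2})$ wires
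that operate on loose forms. Shorter strings are padded with zeros.

Let $p$ be the smallest power of~2 with $p\ge dck+d+1$, and put
\[
\tau=\left\lfloor\frac{k}{4(1+\log k)}\right\rfloor,\qquad
g=\left\lceil\frac{2^dKW}{m\log c}\right\rceil,\qquad
q=\frac{gm}{2^d}.
\]
Then $p=O(ck)$ divides $m$, $g=O(k^3)$, $q$ is even, $q\ge m$ and
$KW\le q\log c=O(W)$.

Divide $U$ into intervals as follows. A \emph{piece} has $p$ elements. A
\emph{unit} has $m$ elements, that is, $m/p$ pieces. A \emph{group} has $p$ units,
that is, $m$ pieces. A \emph{block} has $cg$ groups, and each color \emph{owns}
$g$ of them. A block thus has $cgp=O(c^2k^4)=O(k^{d-2})$ units and
$O(k^{2d-2})=o(W^2)=o(n)$ elements, so there is at least one block. The
\emph{leftover} elements after the last complete block are added to that block.
They are divided into units, the last of which may be short, but they belong to no
group. Number the blocks $1,\ldots,B$ and the units of block $i$ by
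$1,\ldots,H_i$. Since $k$ is large,
\begin{equation}
\label{eq:grace}
H_i\le2cgp<k^{d-1}\le\tau^d .
\end{equation}

\subsection{Marks and Tags}

We need two kinds of permutations of strings over $[c]$, and both are obtained in
the same way. Let $E$ be a set of strings of some fixed length, and let $f$ map
$E$ injectively to strings of that length outside $E$. The \emph{exchange} defined
by $f$ swaps $x$ and $f(x)$ for each $x\in E$ and fixes all other strings. It is
its own inverse. Suppose that we have circuits for membership in $E$ (including
the test that all digits are below $c$), for $f$, and for a function $\bar f$ with
$\bar f(f(x))=x$ for $x\in E$. Then $y\in f(E)$ exactly if $\bar f(y)\in E$ and
$f(\bar f(y))=y$, so a constant number of copies of these circuits compute the
exchange. We write $\mathbf 0$ for a string of zeros.

\begin{lemma}
\label{lem:mark}
For each $j\in[c]$ there is a permutation $\varphi_j$ of $[c]^p$ with
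$\varphi_j(\mathbf 0)=\mathbf 0$ such that $j$ occurs in $x$ whenever the first
digit of $\varphi_j(x)$ is nonzero. It is its own inverse, and $\varphi_j(x)$ is
computed from $j$ and $x$ by a threshold circuit of constant depth with $O(pk)$
wires.
\end{lemma}

\begin{proof}
View a string as a head $(z_0,\ldots,z_d)$, followed by $d$ segments of $ck$
digits each and by padding that is never changed. Index the positions in a segment
by $[c]\times[k]$. Let $E$ be the set of strings other than $\mathbf 0$ in which
no segment contains $j$.

For $x\in E$, write $z_0=\sum_{s=1}^de_sk^{s-1}$ with $e_s\in[k]$, which is
possible because $c\le k^d$. For $s=1,\ldots,d$, let $y_s$ be the digit in
position $(z_s,e_s)$ of segment $s$, and overwrite it with $j$. Then replace the
head by $(0,y_1,\ldots,y_d)$ and call the result $f(x)$. Each segment of $f(x)$
contains $j$ exactly once, so $f(x)\notin E$ and $f(x)\ne\mathbf 0$. The positions
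of the $j$s determine the old head, and the new head lists the overwritten digits,
so $f$ is injective.

Let $\varphi_j$ be the exchange defined by $f$. It fixes $\mathbf 0$. If $j$ does
not occur in $x$, then $x=\mathbf 0$ or $x\in E$, and in both cases $\varphi_j(x)$
begins with~0.

Since $k$ is a power of~2, the $e_s$ are bit fields of $z_0$. The circuits for
$E$, $f$ and $\bar f$ therefore need only a constant number of comparisons and
selections of $O(\log k)$-bit numbers per position, together with \textsc{and} and
\textsc{or} gates across positions. This takes $O(p(\log k)^2)=O(pk)$ wires.
\end{proof}

\begin{lemma}
\label{lem:tag}
There is a permutation $\psi$ of $[c]^m$ with $\psi(\mathbf 0)=\mathbf 0$ such
that $y$ has at least $\tau^d$ nonzero digits whenever one of the first $m/2^d$
digits of $\psi(y)$ is nonzero. Both $\psi$ and $\psi^{-1}$ are computed by
threshold circuits of constant depth with $O(k^{d+2})$ wires.
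\end{lemma}

\begin{proof}
First consider strings of length $k$, and let $E$ be the set of those with at
least one and at most $\tau$ nonzero digits. For $x\in E$, let $f(x)$ consist of
$k/2$ zeros, $k/4$ ones and a list of the nonzero digits of $x$ from left to
right, padded with zeros to length $k/4$. Each list item consists of a position,
written with $\log k$ digits in $\{0,1\}$, and the digit found there. The list
fits by the choice of $\tau$. The map $f$ is injective, and $f(x)$ has more than
$\tau$ nonzero digits. The resulting exchange $\lambda$ fixes $\mathbf 0$, and the
first half of $\lambda(x)$ is zero unless $x$ has more than $\tau$ nonzero digits.

To compute $f$, use one gate for each $i,r\le k$ to test whether at least $r$ of
the first $i$ digits are nonzero. These gates identify the $r$th nonzero digit,
which is then selected as the $r$th item. The function $\bar f$ compares every
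position with every item. Thus $\lambda$ has a circuit of constant depth with
$O(k^3)$ wires.

Now index the $m$ positions by $[k]^d$. In round $s$, for $s=1,\ldots,d$, apply
$\lambda$ to each of the $k^{d-1}$ lines parallel to the $s$th axis. Finally
reorder the positions so that those in $[k/2]^d$ come first. This defines $\psi$.
Its inverse carries out the same steps backwards, and both have circuits of the
size claimed.

For $s=0,\ldots,d$, let $P_s$ be the set of tuples $(a_{s+1},\ldots,a_d)$ such
that after $s$ rounds some position $(a_1,\ldots,a_d)$ with $a_1,\ldots,a_s<k/2$
holds a nonzero digit. If $s\ge1$, the line along axis $s$ through such a position
had more than $\tau$ nonzero digits before round $s$. They contribute more than
$\tau$ elements to $P_{s-1}$, all ending in $(a_{s+1},\ldots,a_d)$. Hence
$|P_{s-1}|\ge\tau|P_s|$. The hypothesis of the lemma says that $|P_d|=1$, and
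$|P_0|$ is the number of nonzero digits of~$y$.
\end{proof}

\subsection{The Storage Scheme}

The coloring is recoded group by group. In a group owned by $j$, apply
$\varphi_j$ to the colors of every piece. The first digit of the result is the
\emph{mark} of the piece. The other digits obtained from a unit form the
\emph{rest} of the unit. Then apply $\psi$ to the $m$ marks of the group. The
first $m/2^d$ digits of the result are the \emph{tag} of the group, and the others
are the \emph{rest} of the group. By Lemmas \ref{lem:mark} and~\ref{lem:tag}:
\begin{itemize}
\item[(A)] In a group owned by $j$, a piece with a nonzero mark contains the
color $j$.
\item[(B)] A group with a nonzero tag has at least $\tau^d$ nonzero marks.
\end{itemize}

The tags of the $g$ groups of block $i$ that are owned by $j$ have $q$ digits in
total. In packed form they make up the \emph{tag word} $T_{i,j}\in[c^q]$. All
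rests, taken group by group, are concatenated with the colors of the leftover
elements. The resulting string is cut into packed \emph{data words} of $q$ digits
and one short word of $n\bmod q$ digits. The recoding preserves the number of
digits, so there are $N$ tag words and data words altogether. Each is assigned one
entry of the array, and the short word is kept in the additional entry. At least
half of all digits are not in tags and $n\ge cgpm\ge2cq$, so there are at least
$c$ data words.

Call the pair $(i,j)$ \emph{heavy} if $T_{i,j}\ne0$ and \emph{light} otherwise.
The entry of a heavy pair holds $T_{i,j}$. The entry of a light pair instead holds
a \emph{record} with these components:
\begin{itemize}
\item a counter $h\in\{0,\ldots,H_i\}$;
\item a vector of $H_i$ bits whose $u$th bit is 1 exactly if $u\le h$ and unit $u$
of block $i$ contains the color~$j$;
\item the number of a group of block $i$ owned by $j$, called the \emph{witness};
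\item two list pointers, each a block number or null;
\item a \emph{spare field} with a value in $[c^{q/2}]$.
\end{itemize}
Every record satisfies the following invariant.
\begin{itemize}
\item[(C)] The witness has at least $H_i-h$ nonzero marks.
\end{itemize}
Without its spare field a record has $2\ceil{\log(n+1)}+o(W)\le3W$ bits. It can
therefore be encoded as one of the $2^{3W}c^{q/2}$ array values from $c^q$
upwards. The array value 0, which no heavy pair uses, denotes the \emph{initial
record} of the pair, which is specified in the next subsection.

For each color $j$, the pointers form a doubly linked list $L_j$, in arbitrary
order. It consists of the blocks $i$ for which $(i,j)$ is light and at least one
of the following holds: Block $i$ contains the color $j$, or $i<B$ and $(i+1,j)$
is heavy.

It remains to store the beginnings of the lists. Designate one data word for each
color as its \emph{anchor}. The entry of a data word simply holds that word,
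except for the anchor of a color $j$ with $L_j\ne\emptyset$. That entry holds a
value of at least $c^q$ that encodes the first block $i$ of $L_j$ and the lower
$q/2$ digits of the anchor. The upper $q/2$ digits are in the spare field of the
record of $(i,j)$. Thus every data word can be read and written, and the beginning
of every list can be found, with a constant number of array accesses.

\subsection{Initialization and Queries}

When all colors are 0, all recoded digits are 0 and all pairs are light. The
initial record of $(i,j)$ has $h=H_i$, the first group owned by $j$ as its
witness, and 0 in the spare field. For $j\ne0$ its bit vector is zero and its
pointers are null. For $j=0$ its bit vector consists of 1s and its pointers lead
to $i-1$ and $i+1$, where these exist. With these conventions the zero array is a
correct representation, except for the anchor of color~0. The initialization
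writes that one entry, recording that $L_0$ begins with block~1.

The table includes the powers $c^0,\ldots,c^q$, which take $O(W^2)$ bits. With
them, any $m$ or fewer consecutive digits can be extracted from or replaced in the
at most two words that hold them. We can therefore \emph{decode} a unit in
constant time. Fetch the tag and the rest of its group, convert them to loose form
and apply $\psi^{-1}$ to obtain the marks. Cut out the marks of the unit, combine
them with the rest of the unit, and apply $\varphi_j$ to all $m/p$ pieces, where
$j$ is the owner. The last step is a single circuit with $O(mk)$ wires. A leftover
unit only needs to be converted to loose form. This implements \op{color}. By
running the same steps backwards we can also compute, in constant time, the new
rests and the new tag after a change to a unit.

In a decoded unit we can test for a given color and locate it in constant time: A
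circuit compares all digits with the color, and we take the most significant 1 of
the result. We can also locate a nonzero digit in a tag word $T\ne0$. If $b$ is
the position of the most significant bit of $T$, the position of its most
significant base-$c$ digit is $\floor{b/\log c}$ or one more. The former value is
tabulated, and one comparison with a power of $c$ decides.

The following constant-time procedure $\op{find}(i,j)$ returns an element of color
$j$ in block $i$, or 0 if there is none.
\begin{itemize}
\item If $(i,j)$ is heavy, locate a nonzero digit of $T_{i,j}$ and take its group.
If $(i,j)$ is light and $h<H_i$, take the witness. By (B) or (C), the group has a
nonzero mark. Compute the marks, pick a nonzero one and decode its unit. By (A),
the unit contains the color $j$.
\item If $(i,j)$ is light and $h=H_i$, the bit vector either is zero, in which
case return 0, or names a unit that contains $j$. Decode that unit.
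\end{itemize}
In particular, we can test in constant time whether a block belongs in $L_j$ and,
if so, remove it from the list. The code for \op{choice} is now short:

\begin{tabbing}
\quad\=\quad\=\kill
$\op{choice}(j)$:\\
\>\textbf{if} $(1,j)$ is heavy \textbf{then return} $\op{find}(1,j)$;\\
\>\textbf{if} $L_j$ is empty \textbf{then return} 0;\\
\>$i:={}$the first block of $L_j$;\quad $\ell:=\op{find}(i,j)$;\\
\>\textbf{if} $\ell\ne0$ \textbf{then return} $\ell$;
\textbf{else return} $\op{find}(i+1,j)$;
\end{tabbing}

Only the second line needs comment. Suppose that $(1,j)$ is light and $L_j$ is
empty. Then no pair $(i,j)$ is heavy, since the predecessor of the first such
block $i$ would be in $L_j$. Consequently every block that contains $j$ would be
in $L_j$, so there is none.

\subsection{Changing a Color}

Consider a call $\op{setcolor}(j_1,\ell)$, where $\ell$ lies in unit $u$ of block
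$i$ and currently has color $j_0$. Unless $\ell$ is a leftover element, let $G$ be
its group and $j_2$ the owner of $G$. Let $J=\{j_0,j_1,j_2\}$. For a leftover
element, omit $j_2$, the computation of a tag, and Steps 3 and~5. The call
proceeds as follows.

\begin{enumerate}
\item For each $j\in J$, copy the anchor of $j$ and the beginning of $L_j$ to
transient memory, where they are read and updated until Step~6. Remove $i-1$ and
$i$ from $L_j$ if they are present.
\item Decode the unit, change the color of $\ell$, and recode. Store the new
rests, or the new color if $\ell$ is a leftover element. Compute the new tag of
$G$ and the new tag word $T$ of $(i,j_2)$.
\item If $T\ne0$, store $T$ in the entry of $(i,j_2)$. If $T=0$ and the pair was
heavy, store there a record with $h=0$, a zero bit vector and witness $G$. If
$T=0$ and the pair was light, keep its record.
\item For each $j\in J$ such that $(i,j)$ is light with $u\le h$, recompute bit
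$u$ of its vector.
\item If $(i,j_2)$ is light with $h<H_i$, increase $h$ by~1, decode unit $h$ and
compute bit $h$ of the vector.
\item For each $j\in J$, insert those of $i-1$ and $i$ that now belong in $L_j$.
Write back the anchor of $j$ in the form prescribed for the new list.
\end{enumerate}

Each step takes constant time. The bit vectors remain correct, since only unit $u$
has changed, and only with respect to the colors $j_0$ and $j_1$. Whether a block
belongs in $L_j$ can change only for $j\in J$ and for the blocks $i-1$ and $i$, so
the lists remain correct too. The lists of the other colors keep their first
blocks, so their anchors stay accessible throughout.

We still have to verify (C). The call changes one piece and hence at most one
mark, which belongs to $G$. Only the pair $(i,j_2)$ is therefore affected. Suppose
that it is light after the call. If it was light before, its witness has lost at
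most one nonzero mark, while Step~5 has decreased $H_i-h$ by~1 unless that
quantity was already~0. If the pair was heavy before, then the tag of $G$ was
nonzero, since no other tag has changed. By (B), $G$ had at least $\tau^d$ nonzero
marks. It still has at least $\tau^d-1\ge H_i$ of them, by~\eqref{eq:grace}. Thus
(C) holds in both cases, and Lemma~\ref{lem:main} is proved.

\section{A Limit on the Number of Colors}
\label{sec:lower}

We prove Theorem~\ref{thm:lower} by adapting the technique with which
Golynski~\cite{Gol09} showed that a permutation and its inverse cannot both be
accessed quickly with little redundancy. Some words are deleted, and the answers
lost to one kind of query are recovered from the other kind. Here the second kind
is the enumeration of an entire color class.

Let the dictionary occupy $s\ge n\log c$ bits, comprising $M=\floor{s/w}$ complete
words. From $w\ge\log c\ge32t\log w$ we get $w\ge256$. Moreover, $M\ge s/(2w)$, so
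\begin{equation}
\label{eq:load}
\frac{tn}{M}\le\frac{2tw}{\log c}\le\frac{w}{16\log w}.
\end{equation}
For every coloring $x\in[c]^n$ fix one memory state that represents $x$, and let
all transient memory be zero at the start of each operation. Let $S_j$ be the set
of elements of color $j$. We consider the following computations, each started in
that state. \emph{Query} $\ell$ is the call $\op{color}(\ell)$. \emph{Listing} $j$
repeatedly calls $\op{choice}(j)$ and gives the returned element the color
$(j+1)\bmod c$, until 0 is returned. It enumerates $S_j$ with at most
$t(2|S_j|+1)$ accesses. Altogether the queries make at most $tn$ accesses and the
listings at most $3tn$.

Call a complete word \emph{quiet} if it is accessed by at most $4tn/M$ queries and
by at most $12tn/M$ listings. At least $M/2$ words are quiet. By~\eqref{eq:load},
a quiet word is accessed by at most $w/(4\log w)$ queries and by at most $w$
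listings. A \emph{conflict} is a pair $(z,z')$ of distinct words such that, for
some $\ell$, query $\ell$ accesses $z$ and listing $x_\ell$ accesses $z'$. There
are at most $3t^2\sum_j|S_j|^2$ conflicts. For uniformly random $x$, the
expectation of $\sum_j|S_j|^2$ is at most $n+n^2/c\le2n^2/c$. Hence at least half
of all colorings have at most $12t^2n^2/c$ conflicts.

Fix such a coloring, put $u=\floor{c/(2w^2)}$, and let $Y$ be a uniformly random
set of $8u\le M$ complete words. In expectation $Y$ contains at least $4u$ quiet
words, and by~\eqref{eq:load} the expected number of conflicts within $Y$ is at
most
\[
\frac{12t^2n^2}{c}\Bigl(\frac{8u}{M}\Bigr)^2\le\frac{3u^2w^2}{c}\le2u.
\]
Discard from $Y$ the words that are not quiet and one word of each conflict. At
most $8u$ words remain, and at least $2u$ in expectation, so at least $u$ remain
with probability at least $1/7$. By averaging, there is a fixed $Y$ such that for
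at least $c^n/14$ colorings, $Y$ has a subset $Z$ of exactly $u$ quiet words with
no conflict among them. Choose one such $Z$ for each of these colorings.

Suppose that we are told $Z$ and the $s-uw$ bits outside $Z$. Run every query and
every listing until it ends or first tries to access a word in $Z$, at which point
it is \emph{stuck} at that word. We learn $x_\ell$ if query $\ell$ ends or if
$\ell$ is enumerated by a listing that ends. Otherwise query $\ell$ and listing
$x_\ell$ are both stuck, and they are stuck at the same word because $Z$ has no
conflict. So $x_\ell$ is one of the at most $w$ colors whose listings are stuck at
that word. At most $uw/(4\log w)$ queries are stuck, which leaves at most
$2^{uw/4}$ possibilities for $x$. There are at most $2^{8u}$ choices of $Z$, and
therefore
\[
c^n/14\le2^{8u}\cdot2^{s-uw}\cdot2^{uw/4}.
\]
Since $w\ge256$ and $c\ge w^{32}$, it follows that
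$s-n\log c\ge u(3w/4-8)-4\ge c/(4w)$. This proves Theorem~\ref{thm:lower}.

\section{The Remaining Details}

\subsection{The Array}
\label{subsec:array}

We prove Lemma~\ref{lem:array} in two steps. The first is the construction of
Dodis et al.~\cite{DodPT10}, which we spell out because we need its precise space
bound and its behavior on uninitialized memory. The second adapts the in-place
chain technique of~\cite{KatG17}, in the formulation of~\cite{Hag17}, so that its
extra bit is no longer needed.

\paragraph{An array without initialization.}
Suppose that we want to store $X_1,\ldots,X_N\in[Q]$ and one value in $[C_0]$.
Arrange $1,\ldots,N$ in a binary tree in heap order and put $R=\floor{\sqrt Q}$.
Proceeding bottom-up, let $D_v$ be the product of the numbers $\sigma_{v'}$ over
the children $v'$ of $v$ (1 for a leaf), and define
\[
M_v=\ceil{\log(RD_v)},\qquad Y_v=\floor{2^{M_v}/D_v},\qquad
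\sigma_v=\ceil{Q/Y_v}.
\]
The \emph{spill} of $v$ is $\floor{X_v/Y_v}\in[\sigma_v]$. Node $v$ has a field of
$M_v$ bits that holds $X_v\bmod Y_v$ and the spills of its children as one
mixed-radix number below $Y_vD_v$. The spill of the root shares a field of
$\ceil{\log(\sigma_1C_0)}$ bits with the additional value.

An access to $X_v$ involves only two fields. We read each field modulo the number
of its legal values, and a write replaces only the components that belong to the
value written. A read then returns the value most recently written, if there is
one, regardless of the initial contents of the memory. Each level of the tree
splits into at most three intervals of nodes with isomorphic subtrees, so all
parameters and addresses follow in constant time from a table of $O(\log N)$
integers.

Since $R\le Y_v<2R$, we have
\[
2^{M_v}\sigma_v\le D_v(Y_v+1)(Q/Y_v+1)\le D_vQ(1+2/R)^2 .
\]
In the product of these inequalities over all $v$, every $\sigma_v$ other than
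$\sigma_1$ cancels. The space used is therefore at most
$\ceil{N\log Q+\log C_0+O(N/\sqrt Q)}$ bits.

\paragraph{Initialization.}
Put $\beta=\ceil{\frac23\log C}$, $P=\ceil{C/2^\beta}$, $Q=P+N+1$ and
$\nu=\ceil{\log(N+1)}$. A value $x\in[C]$ has a \emph{high part}
$\floor{x/2^\beta}\in[P]$ and a \emph{low part} $x\bmod2^\beta$. Cell $i$ consists
of $X_i\in[Q]$, stored as above, and a plain string $Z_i$ of $\beta$ bits. We have
$Q2^\beta\le C(1+O(NC^{-1/3}))$ and $Q\ge C^{1/3}/2$, so the total space is as
claimed in Lemma~\ref{lem:array}.

Call an index \emph{touched} if its entry has been written to, and let $\mu$ be
the number of touched indices. An untouched entry has the value 0. A touched index
$i$ keeps its high part in $X_i$. If $i\le\mu$, it keeps its low part in $Z_i$.
The touched indices above $\mu$, the \emph{guests}, are matched bijectively with
the untouched indices up to $\mu$, their \emph{hosts}. A guest $i$ stores the
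number $i'$ of its host in the first $\nu$ bits of $Z_i$. The host has
$X_{i'}=P+i$ and keeps the low part of its guest in $Z_{i'}$.

Thus $i\le\mu$ is touched exactly if $X_i<P$. An index $i>\mu$ is touched exactly
if the first $\nu$ bits of $Z_i$ name some $i'\in\{1,\ldots,\mu\}$ with
$X_{i'}=P+i$. The latter test cannot be fooled by uninitialized memory, because
the cells up to $\mu$ have all been written. Reads, and writes to touched indices,
are now straightforward.

For the first write to an index $i$, put $e=\mu+1$. If $e$ is a guest, move its
low part into $Z_e$ and let $v$ be its former host. Otherwise let $v=e$. Increase
$\mu$ by~1. Now $v$ is the only untouched index up to $\mu$ that has no guest. If
$i>\mu$, make $v$ the host of $i$. If $i\le\mu$ and $i\ne v$, transfer the guest
of $i$ to $v$. In all cases, finally store the new value as prescribed for a
touched index.

We must also store $\mu$. While $\mu<N$, the last $\beta-\nu$ bits of $Z_N$ are
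free. We use them for $\mu$ and for the high part, if any, that would otherwise be
in $X_N$. These fit because $C\ge(N+1)^{30}$ implies
$2\nu+\ceil{\log P}\le\beta$. We signal this situation by setting $X_N=P$. Once
$\mu=N$, we have $X_N<P$, which reveals that $\mu=N$. The initialization only sets
$X_N=P$ and sets $\mu$ and the additional entry to~0.

Finally, place the last $\beta-\nu$ bits of $Z_{N-1},Z_{N-2},\ldots,Z_1$ at the
beginning of the memory, in this order. These bits of $Z_i$ are unused while
$\mu<i$. So the first $\Omega(N\log C)$ bits are unused while $\mu\le N/2$, and
Lemma~\ref{lem:array} follows.

\subsection{Doing Without an External Table}

In the setting of Corollary~\ref{cor:self} we have $W=O(\log n)$. We reserve
$O((\log n)^2)$ bits for $n$, $c$, the table and a flag that tells whether the
start-up phase is over. What has to be shown is that operations can be served
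during the $T=(\log n)^{O(1)}$ steps that it takes to compute the table.

The first $O(T)$ operations are served by a temporary dictionary $D_0$. It keeps a
node for each \emph{registered} element and links the nodes of each color in a
doubly linked list. Unregistered elements have color~0. An element is registered
when it is first passed to \op{setcolor}. In addition, the initialization
registers element 1 and the $s$th operation registers element $s+1$. Some
registered element therefore always has color~0, and \op{choice} can be answered
from the lists. Nodes are located through a trie of depth~2 and degree
$O(\sqrt n)$. The arrays of the trie and the array of list heads are initialized
on the fly as in~\cite[Exercise~2.12]{AhoHU74}. Thus $D_0$ is atomic and takes
$O(T\sqrt n\log n)$ bits.

During the start-up phase every call of \op{setcolor} is also appended to a queue,
and every operation advances the computation of the table by one step. When the
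table is complete, we initialize the dictionary of Theorem~\ref{thm:main}, and
from then on every operation replays two queued calls on it. After $O(T)$
operations in total the queue is empty, and $D_0$ is abandoned.

The queue, $D_0$ and the work space for the table fit in $n^{3/4}$ bits, and we
put them at the beginning of the memory of the array. Only $O(T)\le N/2$ array
writes occur during the start-up phase, so by Lemma~\ref{lem:array} the array does
not use these bits yet. Nor does it make any assumption about their contents
later. This proves Corollary~\ref{cor:self}.

\subsection{What Remains Open}

Theorems \ref{thm:main} and~\ref{thm:lower} leave open the numbers of colors
between $w^{1/2-\epsilon}$ and $w^{O(1)}$. The exponent $1/2$ comes
from~\eqref{eq:grace}. A color owns only a $1/c$ fraction of a block, and it can
be certified in only about a $1/c$ fraction of the positions that it owns. These
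occurrences must pay for scanning the whole block at fewer than $w$ positions per
step.

If $c$ grows with $n$ and is not a power of~2, our bound exceeds the optimum by
one bit whenever $n\log c$ lies less than $n^{-\kappa}$ below an integer. We also
do not know whether the table can be avoided. It is not needed for constant powers
of~2~\cite{Hag17,Hag18}, but for $c=3$ we know of no way to do without it even for
a plain array.

Finally, we have not considered iteration. An application that must iterate over a
color class while colors change should use the dictionaries of~\cite{HagK16}
or~\cite{Hag19}. The latter also admits slightly more colors than
Corollary~\ref{cor:self}, with amortized time bounds.

\begin{thebibliography}{99}

\bibitem{AhoHU74}
A.~V. Aho, J.~E. Hopcroft, and J.~D. Ullman.
\newblock {\em The Design and Analysis of Computer Algorithms}.
\newblock Addison-Wesley, 1974.

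\bibitem{Bak75}
A.~Baker.
\newblock {\em Transcendental Number Theory}.
\newblock Cambridge University Press, 1975.

\bibitem{BanCR16}
N.~Banerjee, S.~Chakraborty, and V.~Raman.
\newblock Improved space efficient algorithms for BFS, DFS and applications.
\newblock In {\em Proc.\ COCOON 2016}, volume 9797 of {\em LNCS}, pages 119--130,
2016.

\bibitem{Ben64}
V.~E. Bene\v{s}.
\newblock Permutation groups, complexes, and rearrangeable connecting networks.
\newblock {\em Bell Syst. Tech. J.}, 43(4):1619--1640, 1964.

\bibitem{BriT93}
P.~Briggs and L.~Torczon.
\newblock An efficient representation for sparse sets.
\newblock {\em ACM Lett. Program. Lang. Syst.}, 2(1--4):59--69, 1993.

\bibitem{DodPT10}
Y.~Dodis, M.~P\u{a}tra\c{s}cu, and M.~Thorup.
\newblock Changing base without losing space.
\newblock In {\em Proc.\ STOC 2010}, pages 593--602, 2010.

\bibitem{ElmHK15}
A.~Elmasry, T.~Hagerup, and F.~Kammer.
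\newblock Space-efficient basic graph algorithms.
\newblock In {\em Proc.\ STACS 2015}, volume~30 of {\em LIPIcs}, pages 288--301,
2015.

\bibitem{FreW93}
M.~L. Fredman and D.~E. Willard.
\newblock Surpassing the information theoretic bound with fusion trees.
\newblock {\em J. Comput. Syst. Sci.}, 47(3):424--436, 1993.

\bibitem{Gol09}
A.~Golynski.
\newblock Cell probe lower bounds for succinct data structures.
\newblock In {\em Proc.\ SODA 2009}, pages 625--634, 2009.

\bibitem{Hag17}
T.~Hagerup.
\newblock An optimal choice dictionary.
\newblock arXiv:1711.00808, 2017.

\bibitem{Hag18}
T.~Hagerup.
\newblock Small uncolored and colored choice dictionaries.
\newblock arXiv:1809.07661, 2018.

\bibitem{Hag18b}
T.~Hagerup.
\newblock Fast breadth-first search in still less space.
\newblock arXiv:1812.10950, 2018.

\bibitem{Hag19}
T.~Hagerup.
\newblock A constant-time colored choice dictionary with almost robust iteration.
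\newblock In {\em Proc.\ MFCS 2019}, volume 138 of {\em LIPIcs}, article~64, 2019.

\bibitem{HagK16}
T.~Hagerup and F.~Kammer.
\newblock Succinct choice dictionaries.
\newblock arXiv:1604.06058, 2016.

\bibitem{HagK17}
T.~Hagerup and F.~Kammer.
\newblock On-the-fly array initialization in less space.
\newblock In {\em Proc.\ ISAAC 2017}; arXiv:1709.10477, 2017.

\bibitem{KamS18}
F.~Kammer and A.~Sajenko.
\newblock Simple $2^f$-color choice dictionaries.
\newblock In {\em Proc.\ ISAAC 2018}, volume 123 of {\em LIPIcs}, pages
66:1--66:12, 2018.

\bibitem{KatG17}
T.~Katoh and K.~Goto.
\newblock In-place initializable arrays.
\newblock arXiv:1709.08900, 2017.

\bibitem{Vio12}
E.~Viola.
\newblock Bit-probe lower bounds for succinct data structures.
\newblock {\em SIAM J. Comput.}, 41(6):1593--1604, 2012.

\end{thebibliography}

\end{document}
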